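# A short proof of the duality between categorical pretopoi and profinite monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pretopos is *categorical* if it has a model of which every model is a retract. Ye proved that the 2-category of categorical pretopoi is dual to the 2-category of profinite monoids, and that the Boolean ones correspond to profinite groups. We derive the whole theorem from one elementary lemma on homomorphisms between finite models. The proof uses no topos theory, conceptual completeness or Galois objects, and finite monoids need no separate treatment.

## 1. The theorem and its background

### Definitions

Pretopoi are essentially small, and products indexed by their objects are taken over a small skeleton. A *coherent functor* between pretopoi preserves finite limits, images and finite unions of subobjects. It then also preserves finite coproducts and quotients of equivalence relations.

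A *model* of a pretopos $\mathcal C$ is a coherent functor $F:\mathcal C\to\mathbf{Set}$. It is *finite* if every $FX$ is finite, and *conservative* if it reflects isomorphisms. Morphisms of models are natural transformations. Let $\mathbf{PT}_c$ be the 2-category of categorical pretopoi, coherent functors and natural transformations.

A *profinite monoid* is an inverse limit of finite discrete monoids, or equivalently a closed submonoid of a product of them. These are the objects of a 2-category $\mathbf{ProMon}$.

- A 1-cell $f:M\to N$ is a continuous multiplicative map. It need not preserve $1$.
- A 2-cell $a:f\Rightarrow g$ is an element $a\in N$ such that
$$af(1)=a=g(1)a,\qquad af(m)=g(m)a\quad\text{for all }m\in M.\tag{1}$$

Vertical composition is multiplication, and the identity 2-cell of $f$ is $f(1)$. For $h,k:N\to L$, the horizontal composite of $a:f\Rightarrow g$ and $b:h\Rightarrow k$ is $b\,h(a)$.

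Let $\mathbf{Fin}[M]$ be the category of finite discrete sets with a continuous left $M$-action. Its finite limits, finite coproducts, images and quotients are computed on underlying sets. It is therefore a pretopos, and the forgetful functor $U_M$ is a finite conservative model.

> **Theorem** (Ye [12, Theorem 6.3]). The assignment $M\mapsto\mathbf{Fin}[M]$ extends to an equivalence of 2-categories
> $$\mathbf{ProMon}^{\mathrm{op}}\simeq\mathbf{PT}_c .$$
> It restricts to a duality between profinite groups and Boolean categorical pretopoi.

Here "op" reverses only the 1-cells. As in [12], an equivalence of 2-categories means a biequivalence: the 2-functor is an equivalence on each hom-category and reaches every object up to equivalence.

### Previous work

Grothendieck [4] reconstructed a Galois category from the automorphism group of its fibre functor. Uramoto [9] extended this, using Galois objects, to a duality between semi-Galois categories and profinite monoids. He also credits related unpublished work of Bruguières. Uramoto's duality concerns unital homomorphisms and functors that preserve a chosen fibre functor. Van Dobben de Bruyn [10] extended Grothendieck's theory to pretopoi with a finite, jointly conservative family of finite models.

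The Theorem needs more than reconstruction. One must also determine all models of $\mathbf{Fin}[M]$, all coherent functors between such categories, and all natural transformations between those functors.

The only proof of the full statement that I know is Ye's. Two very recent preprints [13, 14] treat neighbouring subjects, but I have not been able to consult their full texts.

### What is new

The contribution is the proof. Its main step is a direct argument that **every model is a retract of any finite conservative model** (Proposition 2). This follows by applying Lemma 1 once in each direction between the two models. A third application of the same lemma gives reconstruction.

| Step | Tools in [12] | Tools here |
|---|---|---|
| Models of $\mathbf{Fin}[M]$ are retracts of $U_M$ | Coherence of the classifying topos, Diaconescu's theorem, ind-completions of finite categories, cofiltered limits of topoi | Lemma 1, used twice |
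| A categorical pretopos is some $\mathbf{Fin}[M]$ | The preceding step and Makkai–Reyes conceptual completeness [7] | Lemma 1, used once |
| Classification of 1-cells and 2-cells | Rogers' theorems on topoi of monoid actions [8], flat functors for finite monoids, passage to a limit | Two explicit formulas |

Some easy steps are shared with [12] and are reproved here. They are the "only if" half of Proposition 2, the formulas for $f^*$ and $f(m)$ in Section 5, and the injectivity argument in the Boolean case.

### Results assumed

Besides Tychonoff's theorem, we use two textbook facts about a pretopos $\mathcal C$. Both are also used in [12]. We need them only in the first paragraph of the proof of Proposition 2.

- **Completeness** (Gödel, Deligne; see [6, D1.5]). An arrow of $\mathcal C$ that every model sends to a bijection is an isomorphism.
- **Upward Löwenheim–Skolem** (see [5]). If $FX$ is infinite for some model $F$, then there are models $G$ with $GX$ of arbitrarily large cardinality. This applies because the models of $\mathcal C$ are those of a many-sorted first-order theory.

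## 2. The key lemma

An *element* of a model $F$ is an element $x\in FX$ for a specified object $X$. For $\alpha:F\to G$ we write $\alpha x$ for $\alpha_X(x)$. For a subobject $A\le X$ we regard $FA$ as a subset of $FX$. We use three simple observations.

**(a) Inclusions.** Let $F$ be conservative and let $A,B\le X$. If $FA\subseteq FB$, then $A\le B$, because $F$ inverts $A\wedge B\to A$. Applied to equalisers, this shows that $F$ is faithful.

**(b) Topology.** For finite models $F$ and $G$, the naturality equations define $\operatorname{Hom}(F,G)$ as a closed subset of $\prod_X (GX)^{FX}$. It is thus a compact Hausdorff space under pointwise convergence. In particular, $\operatorname{End}(F)$ is a profinite monoid acting continuously on each $FX$.

**(c) Pairing.** Elements $x\in FX$ and $y\in FY$ form a single element $(x,y)\in F(X\times Y)$, on which morphisms of models act componentwise. Suppose each element $x$ of $F$ is assigned a closed subset $Z_x$ of a fixed compact space, with $Z_{(x,y)}=Z_x\cap Z_y$. If every $Z_x$ is nonempty, then $\bigcap_x Z_x$ is nonempty, by the finite intersection property.

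The following lemma is a form of the classical positive-diagram, or canonical-query, argument for finite structures (cf. [2]). For $F=G$ it expresses Krasner's principle that relations invariant under endomorphisms are positively definable. See [1] for the $\aleph_0$-categorical analogue.

**Lemma 1.** *Let $F,G$ be finite models of $\mathcal C$ and let $x\in FX$. There is a subobject $A\le X$ such that*
$$x\in FA\qquad\text{and}\qquad GA=\{\alpha x\mid \alpha:F\to G\}.$$

*Proof.* Among the subobjects $A\le X$ with $x\in FA$, choose one for which $|GA|$ is least. By naturality, $\alpha x\in GA$ for every $\alpha:F\to G$.

Conversely, fix $b\in GA$. A morphism $\alpha$ with $\alpha x=b$ is a solution of the following system. There is one unknown $\alpha_{Y,y}\in GY$ for each element $y\in FY$, and the equations are
$$\alpha_{X,x}=b,\qquad Gu(\alpha_{Y,y})=\alpha_{Y',\,Fu(y)}\quad(u:Y\to Y',\ y\in FY).$$

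Take finitely many unknowns, including $\alpha_{X,x}$, and finitely many equations of the second kind between them. They describe a finite diagram in $\mathcal C$, with a vertex labelled $Y$ for each chosen unknown $\alpha_{Y,y}$ and an arrow $u$ for each chosen equation. Let $L$ be its limit, and let $I\le X$ be the image of the projection $p:L\to X$ at the vertex $(X,x)$.

The elements $y$ indexing the vertices form a compatible family. This is an element of $FL$ lying over $x$, so $x\in F(A\wedge I)$. Minimality of $|GA|$ now gives $GA\subseteq GI$. Hence $b=Gp(c)$ for some $c\in GL$. The components of $c$ solve the chosen equations together with $\alpha_{X,x}=b$.

Thus every finite part of the system is solvable. In particular, every unknown ranges over a nonempty finite set. The equations therefore define closed subsets of the compact space $\prod_{(Y,y)}GY$ with the finite intersection property, and the whole system has a solution. ∎

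## 3. Retracts

**Proposition 2.** *Let $F$ be a model of $\mathcal C$. Every model of $\mathcal C$ is a retract of $F$ if and only if $F$ is finite and conservative.*

*Proof.* Suppose every model $G$ is a retract of $F$. Then $|GX|\le|FX|$ for all $G$ and $X$, so $F$ is finite by Löwenheim–Skolem. If $Fu$ is a bijection, then so is its retract $Gu$, for every $G$. By completeness, $u$ is an isomorphism.

Conversely, let $F$ be finite and conservative, and let $G$ be any model.

*The model $G$ is finite.* Put $n=|FX|$. For $i<j$, let $E_{ij}\le X^{n+1}$ be the equaliser of the $i$-th and $j$-th projections. By the pigeonhole principle, the sets $FE_{ij}$ cover $(FX)^{n+1}$. By (a), the $E_{ij}$ cover $X^{n+1}$. Applying $G$ gives $|GX|\le n$.

*Each element of $G$ is fixed by some composite $G\to F\to G$.* Let $x\in GX$. Lemma 1 gives $A\le X$ with
$$x\in GA,\qquad FA=\{sx\mid s:G\to F\}.$$
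For each $b\in FA$, Lemma 1 in the other direction gives $B_b\le X$ with
$$b\in FB_b,\qquad GB_b=\{rb\mid r:F\to G\}.$$
The finitely many sets $FB_b$ cover $FA$, so $A\le\bigvee_b B_b$ by (a). Applying $G$, we get $x\in GB_b$ for some $b\in FA$. Hence $x=rb$ and $b=sx$ for some $r$ and $s$. That is, $x=rsx$.

*One composite fixes every element.* The sets
$$Z_x=\{(r,s)\mid rsx=x\}\subseteq\operatorname{Hom}(F,G)\times\operatorname{Hom}(G,F)$$
are closed and nonempty. By (b) and (c), they have a common point $(r,s)$. Then $rs=\mathrm{id}_G$. ∎

Obtaining a retraction by compactness, as in the last step, is familiar from the theory of equationally compact structures [11].

## 4. Reconstruction

The next statement is essentially the reconstruction theorem of [9]; see also [10]. The passage from definability of subobjects to an equivalence follows the usual pattern for pretopoi [7].

**Proposition 3.** *Let $F$ be a finite conservative model of $\mathcal C$ and let $M=\operatorname{End}(F)$. Then $X\mapsto FX$ is an equivalence $\mathcal C\to\mathbf{Fin}[M]$.*

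*Proof.* By Lemma 1 with $G=F$, every orbit $Mx\subseteq FX$ has the form $FA$ for some $A\le X$. Taking finite unions, we obtain:

$$\text{every $M$-invariant subset of $FX$ is $FA$ for some $A\le X$.}\tag{2}$$

The functor is faithful by (a).

*It is full.* Let $\varphi:FX\to FY$ be equivariant. By (2), its graph is $FR$ for some $R\le X\times Y$. The projection $R\to X$ is inverted by $F$, so it is an isomorphism. The composite $X\cong R\to Y$ is sent to $\varphi$.

*It is essentially surjective.* Let $S\in\mathbf{Fin}[M]$. For each element $x$ of $F$, put
$$Z_x=\{(m,n)\in M^2\mid mx=nx,\text{ but $m$ and $n$ act differently on }S\}.$$
These sets are closed, because the actions on finite sets are locally constant in $m$ and $n$. Their intersection is empty, because endomorphisms of $F$ that agree on all elements are equal. By (c), some $Z_x$ is empty. Fix such an $x$.

Choose $A$ with $FA=Mx$, and let $B=\coprod_{t\in S}A$. Define
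$$q:FB=\coprod_{t\in S}Mx\longrightarrow S,\qquad q(t,mx)=mt.$$
This is well defined because $Z_x$ is empty, and it is equivariant and surjective.

By (2), the kernel relation of $q$ is $FR$ for some $R\le B\times B$. Reflexivity, symmetry and transitivity are inclusions between subobjects built by finite limits, so $R$ is an equivalence relation by (a). Then $F(B/R)\cong FB/FR\cong S$ as $M$-sets. ∎

We also need the standard fact that a profinite monoid is recovered from its finite actions.

**Lemma 4.** *For a profinite monoid $M$, the action map $M\to\operatorname{End}(U_M)$ is an isomorphism of topological monoids.*

*Proof.* The map is a continuous homomorphism between compact Hausdorff monoids, so it suffices to show that it is bijective.

Each continuous unital homomorphism $\pi:M\to Q$ to a finite monoid makes $Q$ an object of $\mathbf{Fin}[M]$, with $m\cdot 1=\pi(m)$. Such homomorphisms separate the points of $M$. This proves injectivity.

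Let $\alpha\in\operatorname{End}(U_M)$ and let $x$ be an element of $X\in\mathbf{Fin}[M]$. Naturality for the inclusion $Mx\subseteq X$ gives $\alpha x\in Mx$. So the closed sets $Z_x=\{m\in M\mid mx=\alpha x\}$ are nonempty. By (c) they have a common point $m$, and $m$ acts as $\alpha$. ∎

## 5. Proof of the Theorem

**The 2-functor.** Each $\mathbf{Fin}[M]$ is categorical, by Proposition 2 applied to $U_M$. For a 1-cell $f:M\to N$, define $f^*:\mathbf{Fin}[N]\to\mathbf{Fin}[M]$ by
$$f^*X=f(1)X,\qquad m\cdot x=f(m)x,$$
and by restriction on arrows.

The set $f(1)X$ consists of the fixed points of the idempotent $f(1)$. Hence $f^*$ preserves finite limits and finite unions. It also preserves surjections: if $u(x)=y=f(1)y$, then $u(f(1)x)=y$. So $f^*$ is coherent.

By (1), a 2-cell $a:f\Rightarrow g$ gives a natural transformation $a^*:f^*\Rightarrow g^*$ with components $x\mapsto ax$. We have $\mathrm{id}^*=\mathrm{id}$, and $(hf)^*=f^*h^*$ because $h(f(1))h(1)=h(f(1))$. Identity 2-cells and vertical composites are clearly preserved. For $b:h\Rightarrow k$, the horizontal composite of $a^*$ and $b^*$ is $x\mapsto b\,h(a)x$, as required.

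This defines a 2-functor $\mathbf{ProMon}^{\mathrm{op}}\to\mathbf{PT}_c$.

**It reaches every object up to equivalence.** A categorical pretopos $\mathcal C$ has a finite conservative model $F$ by Proposition 2. By Proposition 3, $\mathcal C\simeq\mathbf{Fin}[\operatorname{End}(F)]$.

**It reaches every 1-cell up to isomorphism.** Let $T:\mathbf{Fin}[N]\to\mathbf{Fin}[M]$ be coherent. Then $G=U_MT$ is a model of $\mathbf{Fin}[N]$. Proposition 2 gives $r:U_N\to G$ and $s:G\to U_N$ with $rs=\mathrm{id}_G$.

Each $m\in M$ acts on the sets $TX$ naturally in $X$, and so defines $m_T\in\operatorname{End}(G)$. Using Lemma 4, put
$$f(m)=s\circ m_T\circ r\ \in\ \operatorname{End}(U_N)=N.$$
The map $f$ is multiplicative because $rs=\mathrm{id}_G$. It is continuous because $m\mapsto s(m\cdot rx)$ is locally constant for each element $x$ of $U_N$.

Since $f(1)=sr$, the component $s_X$ is a bijection from $TX$ onto $f(1)X=f^*X$. It is natural in $X$. It is also equivariant, since
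$$f(m)\,sy=s(m\cdot rsy)=s(m\cdot y).$$
Hence $T\cong f^*$.

**It is bijective on 2-cells.** Let $f,g:M\to N$ and let $\tau:f^*\Rightarrow g^*$. The maps $x\mapsto\tau(f(1)x)$ form an endomorphism of $U_N$. By Lemma 4, there is a unique $a\in N$ such that
$$ax=\tau(f(1)x)\quad\text{for every element $x$ of }U_N.\tag{3}$$
Then $af(1)x=ax$ because $f(1)$ is idempotent, and $g(1)ax=ax$ because $\tau$ takes values in $g(1)X$. Equivariance of $\tau$ gives
$$af(m)x=\tau\big(f(m)f(1)x\big)=g(m)\,\tau(f(1)x)=g(m)ax.$$
By Lemma 4, the equations (1) therefore hold in $N$. So $a$ is a 2-cell, and $a^*=\tau$ by (3).

If $a'$ is another 2-cell with $(a')^*=\tau$, then $a'x=a'f(1)x=\tau(f(1)x)$ for all $x$. Hence $a'=a$.

This proves $\mathbf{ProMon}^{\mathrm{op}}\simeq\mathbf{PT}_c$.

**The Boolean case.** If $M$ is a profinite group, complements of invariant subsets are invariant, so $\mathbf{Fin}[M]$ is Boolean.

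Conversely, suppose $\mathbf{Fin}[M]$ is Boolean. For every object $X$, the complement of the diagonal in $X\times X$ is invariant. So each $m\in M$ acts injectively, and hence bijectively, on the finite set $X$. Thus $m$ is invertible in $\operatorname{End}(U_M)=M$. Moreover, Lemma 4 identifies $M$ with a closed subgroup of $\prod_X\operatorname{Sym}(X)$, so $M$ is a profinite group.

Being Boolean is invariant under equivalence. The duality therefore restricts to the full sub-2-categories of profinite groups and Boolean categorical pretopoi. ∎

**Remark.** Ye also proves that profinite monoids form a full sub-2-category of topoi, via the topos $\mathbf{Set}[M]$ of all continuous discrete $M$-sets [12, Theorem 5.4]. This follows from the argument above and the known fact that $\mathbf{Set}[N]$ is the classifying topos of $\mathbf{Fin}[N]$ ([9, §6]; [12, Proposition 4.5]).

Indeed, by that fact, geometric morphisms $\mathbf{Set}[M]\to\mathbf{Set}[N]$ correspond to coherent functors $\mathbf{Fin}[N]\to\mathbf{Set}[M]$ (see [3] for classifying topoi). Composing such a functor with the forgetful functor gives a model of $\mathbf{Fin}[N]$, which is finite by Proposition 2. So the functor lands in $\mathbf{Fin}[M]$, and the Theorem applies.
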